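\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Ho}{{\rm H}^0}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[The LMP-conjecture in the exceptional cases]{The conjecture of Lakshmibai, Mehta and Parameswaran in the exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the full flag variety of a simple group. Lakshmibai, Mehta and Parameswaran conjectured that some Frobenius splitting of $X\times X$ has maximal multiplicity along the diagonal. We disprove this in types $E_6$, $E_7$ and $E_8$ in every positive characteristic, and we prove it in type $G_2$ in every odd characteristic. We also settle the characteristic zero form of the conjecture in all types: $X\times X$ carries a log canonical anticanonical divisor of multiplicity $\dim X$ along the diagonal if and only if the type is not $E$.
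\end{abstract}

\maketitle

\section{Introduction}

Consider a flag variety $X=G/P$ over an algebraically closed field $k$, and write $\mathcal I$ for the ideal sheaf of the diagonal in $X\times X$. Wahl \cite{Wa} conjectured that the Gaussian map
$$\Ho\big(X\times X,\mathcal I\otimes(\mathcal L_1\boxtimes\mathcal L_2)\big)\to \Ho\big(X,\Omega_X\otimes\mathcal L_1\otimes\mathcal L_2\big)$$
is onto for all ample line bundles $\mathcal L_1,\mathcal L_2$, and Kumar \cite{Ku} proved this in characteristic zero. For characteristic $p>0$, Lakshmibai, Mehta and Parameswaran \cite{LMP} proposed a stronger statement, the \emph{LMP-conjecture}: there is a Frobenius splitting of $X\times X$ whose multiplicity along the diagonal takes the largest possible value, $(p-1)\dim X$. The case $P=B$ implies the case of every other parabolic subgroup of $G$ (see \cite{LT}).

The conjecture was confirmed for Grassmannians \cite{MP}, for their symplectic and orthogonal analogues \cite{LRS}, for minuscule varieties \cite{BL} and, in odd characteristic, for cominuscule varieties \cite{Pe}. For full flag varieties it was proved by Lauritzen and Thomsen \cite{LT} in type $A$ and by Thomsen \cite{Th} in type $C$. Hague \cite{Ha} then proved it in type $G_2$ for $p\geq 11$. He also reports an unpublished direct construction by Thomsen in that type.

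We show that Thomsen's theorem cannot be extended to all simple groups, and we locate the types where the obstacle is geometric. Let $X=G/B$ with $G$ simple.

\begin{enumerate}
\item In types $E_6$, $E_7$ and $E_8$ the LMP-conjecture is false for every $p$ (Theorem \ref{thmE}).
\item In type $G_2$ it is true for every odd $p$ (Theorem \ref{thmG}).
\item In characteristic zero, there is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}-K_{X\times X}$ of multiplicity $\dim X$ along the diagonal, with $(X\times X,D)$ log canonical, if and only if $G$ is not of type $E$. In that case $D$ can be taken integral (Theorem \ref{thm0}).
\end{enumerate}

The main points are the case $E_6$ of (1), from which $E_7$ and $E_8$ are deduced, and the case $F_4$ of (3). In type $E_6$ a family of rational curves forces sections to vanish to high order along a subvariety $W$ of codimension two in the big cell. Exchanging the two factors of $X\times X$ forces the same vanishing along the inverse $W^{-1}$. These two varieties are distinct, but they still meet after the origin is blown up, and this produces a singularity which no splitting can have.

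We do not decide the LMP-conjecture in type $F_4$ for any given prime, nor in type $G_2$ for $p=2$, and we treat the orthogonal groups only through (3). If the weak ordinarity conjecture of \cite{MS} is true, then (3) implies that every type other than $E$ satisfies the LMP-conjecture for infinitely many $p$ (Corollary \ref{cond}). All other statements in the paper are unconditional.

\section{Notation}

\subsection{Group setup}
The field $k$ has characteristic $p\geq0$. Let $G$ be simple and simply connected, with maximal torus $T$ and Borel subgroup $B=TU$, and let $U^-$ be opposite to $U$. The simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, and $\rho=\sum\omega_i$. The root subgroup $U_\beta$ is parametrized by $x_\beta$. For $\beta>0$ the root vectors of $\beta$ and $-\beta$ are $e_\beta$ and $f_\beta$.

From now on $X=G/B$ and $N=\dim X$. We regard $U^-$ as the big cell of $X$, with origin $o$. The \emph{order} of a function on $U^-$ is its multiplicity at $o$.

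\subsection{Induced modules}
For a dominant weight $\lambda=\sum\lambda_i\omega_i$, let $\Ho(\lambda)$ be the space of functions on $G$ with $F(gb)=\lambda(b)F(g)$ for $b\in B$. We identify such functions with their restrictions to $U^-$. Computing pole orders along the Schubert divisors gives the usual description: $F\in k[U^-]$ lies in $\Ho(\lambda)$ if and only if $F(u\,x_{-\alpha_i}(c))$ has degree at most $\lambda_i$ in $c$ for all $i$.

The sections of $\omega_{X\times X}^{-m}$ form the space $\Ho(2m\rho)\otimes\Ho(2m\rho)$. On big cells the identification is made with the invariant volume form $du$ of $U^-$.

\subsection{Functions of a given type}\label{type}
We say that $F\in k[U^-]$ has \emph{type} $\lambda$ if, for all $i$, both $F(u\,x_{-\alpha_i}(c))$ and $F(x_{-\alpha_i}(c)\,u)$ have degree at most $\lambda_i$ in $c$. Then
$$\sigma_F(u,u')=F(u^{-1}u')$$
is a $U^-$-invariant element of $\Ho(\lambda)\otimes\Ho(\lambda)$. Its multiplicity along the diagonal is the order of $F$.

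\subsection{The highest root}\label{heis}
Let $G$ have type $G_2$, $F_4$ or $E_6$, with highest root $\theta$. Exactly one simple root $\alpha$ is not orthogonal to $\theta$. Let $L$ be the semisimple subgroup belonging to the other simple roots, and let $H$ be the product of the groups $U_{-\beta}$ with $\langle\beta,\theta^\vee\rangle>0$. Then $U^-=H\rtimes(U^-\cap L)$, and $H\times L/(B\cap L)$ is open in $X$. The group $U_{-\theta}$ commutes with $H$ and $L$, and $H/U_{-\theta}$ is an $L$-module.

Let $\delta_\tau$ be conjugation by $\theta^\vee(\tau)^{-1}$. It fixes $L$, and it acts as $\tau$ on $H/U_{-\theta}$ and as $\tau^2$ on $U_{-\theta}$. A function $F$ has \emph{$\delta$-degree} $n$ if $F\circ\delta_\tau=\tau^nF$.

\section{Frobenius splitting and log canonical pairs}

\subsection{A local description}\label{local}
Let $p>0$ and let $Z$ be a smooth variety with local coordinates $z_1,\dots,z_r$. A section $g\cdot(dz_1\cdots dz_r)^{1-p}$ of $\omega_Z^{1-p}$ defines a $p^{-1}$-linear endomorphism of $\mathcal O_Z$. If $g=\sum g_az^a$, then its value at $1$ is
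$$\sum g_a^{1/p}\prod_i z_i^{(a_i+1)/p-1},$$
where terms with non-integral exponents are omitted \cite[\S1.3]{BK}. The section is a Frobenius splitting when this value is $1$. If $Z$ is complete and irreducible, the value is a constant. We then write ${\rm ev}$ for the coefficient of $(z_1\cdots z_r)^{p-1}$ in $g$. A section with ${\rm ev}\neq0$ is a scalar multiple of a splitting.

\subsection{Admissible sections}
The following notion lets us treat all characteristics together.

\begin{defn}
A nonzero rational section $\sigma$ of $\omega_Z^{-m}$, $m\geq1$, is \emph{admissible} in either of the following cases:
\begin{itemize}
\item $p>0$, $m=p-1$, and $\sigma$ is a Frobenius splitting of a dense open subset of $Z$;
\item $p=0$, and the $m$-canonical form $\sigma^{-1}$ has poles of order at most $m$ on every smooth birational model of $Z$.
\end{itemize}
\end{defn}

If $p=0$, $Z$ is complete and $\sigma$ is regular, then admissibility means that $(Z,\frac1m{\rm div}\,\sigma)$ is log canonical. Admissibility is a birational notion. It passes from $\sigma$ to the section $\sigma\cdot(d\tau/\tau)^{-m}$ on $Z\times\mathbb A^1$.

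\begin{lem}\label{bound}
Let $g\cdot(dz_1\cdots dz_r)^{-m}$ be admissible, where $g$ has poles only along the coordinate hyperplanes. Give the $z_i$ integer weights $w_i\geq0$. Then the expansion of $g$ contains a monomial of weight at most $m\sum w_i$.
\end{lem}
\begin{proof}
For $p>0$ it contains $(z_1\cdots z_r)^m$, by Section \ref{local}. For $p=0$, use that the monomial valuation with these weights has log discrepancy $\sum w_i$.
\end{proof}

\subsection{Initial forms}\label{facts}
Let $p=0$. We abbreviate log canonical to lc, and call a function lc if its divisor is. Two standard facts will be used (see \cite[Ch.~9]{La}).
\begin{enumerate}
\item[(a)] A polynomial is lc at the origin if its initial form for some integer weights, of any signs, is lc at the origin. This is semicontinuity of the log canonical threshold. In particular we may pass repeatedly to the terms of highest, or of lowest, degree in one variable.
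\item[(b)] If the base ideal of a linear system on a smooth variety is lc, then so is its general member.
\end{enumerate}

\section{A subvariety of codimension two in type $E_6$}\label{secW}

In this section and the next, $G$ has type $E_6$ and $p$ is arbitrary. Then $N=36$, $\alpha=\alpha_2$ and $L={\rm SL}(M)$ with $M=k^6$. Moreover $H/U_{-\theta}\simeq\wedge^3M$, so that
\begin{equation}\label{22}
\delta_\tau^*\,du=\tau^{22}\,du .
\end{equation}
Let $M_\bullet$ be the standard flag, which is fixed by $B\cap L$. The group $U_{-\alpha}$ maps onto the line $\wedge^3M_3$. By $L$-conjugation, each nonzero decomposable $\xi\in\wedge^3M$ determines a one-parameter subgroup $x_\xi$ of $H$ lifting $c\mapsto c\xi$.

\subsection{The variety $W$}
The open ${\rm GL}(M)$-orbit in $\wedge^3M$ consists of the sums $\xi_++\xi_-$ of decomposable vectors belonging to complementary subspaces $M_+$ and $M_-$. The unordered pair $\{M_+,M_-\}$ depends regularly on the point of this orbit. Let $J$ be the projection onto $M_+$ along $M_-$, and put
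$$\Pi=M_2+JM_2,\qquad \Pi'=M_4\cap J^{-1}M_4 .$$
In general these spaces have dimensions $4$ and $2$. They do not change when $M_+$ and $M_-$ are exchanged, so they depend rationally on the point of $\mathbb P(\wedge^3M)$. For $h\in H$ and $u\in L$ consider the conditions
\begin{equation}\label{star}
uM_2\cap\Pi\neq0,\qquad uM_4\cap\Pi'\neq0,
\end{equation}
where $\Pi$ and $\Pi'$ are attached to the image of $h$ in $\wedge^3M$.

Fix a general pair $(h,uM_3)$. We may write $M=M_+\oplus M_-=K\oplus K$ in such a way that $M_3$ is the diagonal. Then $uM_3$ is the graph of a general $A\in{\rm GL}(K)$. We identify this graph with $K$ by the first projection, and $M/uM_3$ with $K$ by $(\eta,\eta')\mapsto\eta'-A\eta$. The rest of the flag $uM_\bullet$ then consists of two flags
$$kv\subset\ker\varphi\subset K\quad(\text{in }uM_3),\qquad kv'\subset\ker\varphi'\subset K\quad(\text{in }M/uM_3).$$
Let $v_0,\varphi_0,v_0',\varphi_0'$ be the corresponding data for $M_\bullet$, for which $A=1$. Then $\Pi=\ker\varphi_0\oplus\ker\varphi_0$ and $\Pi'=kv_0'\oplus kv_0'$. So (\ref{star}) becomes
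\begin{equation}\label{star2}
\varphi\in\langle\varphi_0,\varphi_0A\rangle,\qquad v'\in\langle v_0',Av_0'\rangle .
\end{equation}
This is an irreducible condition of codimension two, and its solutions are birationally parametrized by $([v],[\varphi'])\in\mathbb P^2\times\mathbb P^2$. We let $W$ be the closure of the set of solutions over general pairs $(h,uM_3)$. It is irreducible of codimension two. Its intersection with $U^-$ is also denoted by $W$, and $W^{-1}$ is the image of this intersection under inversion.

\subsection{Behaviour at the origin}
Let $\widetilde U$ be the blow-up of $U^-$ at $o$, with exceptional divisor $E$.

\begin{lem}\label{trans}
\begin{enumerate}
\item There is an irreducible $Z\subset E$, of codimension two in $E$, which lies in the strict transforms of both $W$ and $W^{-1}$. At a general point of $Z$ both transforms are smooth and transversal to $E$.
\item For a general point $hu$ of $W$ the flag $uM_\bullet$ is opposite to $M_\bullet$.
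\item $W\neq W^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $u\in U^-\cap L$ in $3\times3$ blocks as
$$u=\begin{pmatrix}1&0\\ y&1\end{pmatrix}\begin{pmatrix}u_1&0\\0&u_2\end{pmatrix}.$$
Then $uM_2$ has a basis $a_i+ya_i$, $i=1,2$, where $a_i=e_i+\zeta_ie_3$ and $\zeta_1,\zeta_2$ are part of a coordinate system for $u_1$. As $\Pi\cap M_3=M_2$, we have $\Pi=\ker\chi_1\cap\ker\chi_2$ with $\chi_1(e_3)=0$ and $\chi_2(e_3)=1$. The $\chi_i$ can be chosen to depend rationally on the point of $\mathbb P(\wedge^3M)$. The first condition in (\ref{star}) reads
$$\chi_1(ya_1)\big(\zeta_2+\chi_2(ya_2)\big)-\chi_1(ya_2)\big(\zeta_1+\chi_2(ya_1)\big)=0 .$$
The left side vanishes to order two along $E$ and does not involve $u_2$. Its leading form is linear in $\zeta_2$, with coefficient $\chi_1(ye_1)$. Dually, the second condition does not involve $u_1$, and its leading form can be solved for one coordinate of $u_2$.

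The two leading forms thus define a graph $Z\subset E$ over the remaining coordinates. Divide both equations by the square of a local equation of $E$. Near a general point of $Z$ they then define a smooth variety which is transversal to $E$ and dominates the space of pairs $(h,y)$. This variety is therefore the strict transform of $W$. Inversion has differential $-1$ at $o$, so it fixes $E$ pointwise. This proves (1).

The leading forms of the lower left corner minors of $u$, of sizes $1,\dots,5$, are corner minors of $y$ up to sign. They do not vanish on $Z$, which proves (2).

Let $hu\in W$ be general, and suppose that its inverse $(u^{-1}h^{-1}u)u^{-1}$ lies in $W$. Then $uM_2+JuM_2+M_2\neq M$. Since $uM_2+JuM_2=\ker\varphi\oplus A\ker\varphi$, some nonzero vector is killed by $\varphi_0$, $\varphi$ and $\varphi A^{-1}$. As $\varphi$ is general in the pencil (\ref{star2}), this vector is killed by $\varphi_0A^{-1}$, $\varphi_0$ and $\varphi_0A$. But these form a basis of $K^*$ for general $A$.
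\end{proof}

\subsection{Rational curves}
We use homogeneous coordinates $(s,t)$ on $\mathbb P^1$.

\begin{lem}\label{curve}
Let $hu$ be a general point of $W$. There are distinct $g_1,g_2\in k\setminus\{0,1\}$ and a morphism $c=(c_1,\dots,c_5)$ from $\mathbb P^1$ to the variety of flags in $M$, with Pl\"ucker degrees at most $(3,5,6,5,3)$, such that
$$c(1,1)=uM_\bullet,\qquad c_3(1,0)=M_+,\qquad c_3(0,1)=M_-,$$
and such that $c=M_\bullet$ at both zeros of $Q=(s-g_1t)(s-g_2t)$.
\end{lem}
\begin{proof}
Identify the algebra $k[A]$ with $K$ by $a\mapsto av_0$, and with $K^*$ by $a\mapsto\varphi_0'a$. Then $[v]$ and $[\varphi']$ are two general points of the plane $\mathbb P(k[A])$. The line joining them meets the smooth conic $g\mapsto[(A-g)^{-1}]$ at two general parameters $g_1,g_2$. Together with (\ref{star2}), this shows that $v$, $\varphi$, $v'$ and $\varphi'$ are linear combinations of, respectively,
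\begin{equation}\label{values}
(A-g_i)^{-1}v_0,\quad \varphi_0(A-g_i),\quad (A-g_i)v_0',\quad \varphi_0'(A-g_i)^{-1}\qquad(i=1,2).
\end{equation}
All eight coefficients are nonzero. For $v$ and $\varphi'$ this holds by generality. For $\varphi$ it follows from $\varphi(v)=0$, because for $i\neq j$
$$\varphi_0(A-g_i)(A-g_j)^{-1}v_0=(g_j-g_i)\,\varphi_0(A-g_j)^{-1}v_0\neq0 .$$
The argument for $v'$ is the same.

Put $q=Q(1,1)$ and define commuting matrices of quadratic forms
$$a=s\big(qt+(t-s)(A-1)\big),\qquad b=a+Q\cdot(A-1).$$
At $t=0$ we have $b=0$ and $a$ is invertible. At $s=0$ we have $a=0$ and $b$ is invertible. At $(1,1)$ we have $(a,b)=(q,qA)$. At the zeros $o_1=(g_2,1)$ and $o_2=(g_1,1)$ of $Q$ we have $a=b$, and $a(o_i)$ is a nonzero multiple of $A-g_i$.

Extend $v,\varphi,v',\varphi'$ to linear forms in $(s,t)$ which take the given values at $(1,1)$, and whose values at $o_i$ are nonzero multiples of (\ref{values}). The quadratic forms $\varphi(v)$ and $\varphi'(v')$ vanish at three points, hence identically. Let $\iota=(a,b):K\to M$ and $\pi(\eta,\eta')=a\eta'-b\eta$, so that $\pi\iota=0$. Define $c$ generically as the flag
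$$\iota(kv)\subset\iota(\ker\varphi)\subset\iota(K)\subset\pi^{-1}(kv')\subset\pi^{-1}(\ker\varphi').$$
It takes the required values at the five points. Its Pl\"ucker coordinates are forms of degrees $2+1$, $4+1$, $6$, $4+1$ and $2+1$.
\end{proof}

\section{Vanishing behaviour along $W$ and $W^{-1}$}

\begin{lem}\label{vanish1}
Let $F\in\Ho(2m\rho)$ have $\delta$-degree $n$ and order at least $d$. If $2d-n>48m$, then $F$ vanishes on $W$.
\end{lem}
\begin{proof}
Suppose that $F$ is nonzero at a general point $hu$ of $W$, and take $c$ and $Q$ from Lemma \ref{curve}. Write the image of $h$ in $\wedge^3M$ as $Q(1,1)(\xi_++\xi_-)$, and put $x_\pm=x_{\xi_\pm}$. This pair of subgroups is $L$-conjugate to $(U_{-\alpha},U_{\alpha-\theta})$. Hence
$$x_+(b)x_-(a)=x_-(a)x_+(b)z(ab)$$
for a parametrization $z$ of $U_{-\theta}$. Put $\psi=t(g_1g_2t+\epsilon s)$ and
\begin{align*}
h(s,t)&=x_-(tQ)\,x_+(sQ)\,z(stQ\psi)\\
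&=x_+(sQ)\,x_-(tQ)\,z\big(stQ(\psi-Q)\big),
\end{align*}
with $\epsilon\in k$ chosen so that $h(1,1)=h$. As $h(\tau s,\tau t)=\delta_{\tau^3}h(s,t)$, evaluating $F$ at $h(s,t)c(s,t)$ gives a nonzero section $\Phi$ of a line bundle on $\mathbb P^1$. Its degree is at most
$$3n+2m(3+5+6+5+3)=3n+44m .$$
At the two zeros of $Q$ the point $h(s,t)c(s,t)$ equals $o$. So $\Phi$ vanishes there to order at least $d$.

We claim that $\Phi$ vanishes to order at least $n-2m$ at $t=0$. Put $s=1$ and $\mathcal O=k[[t]]$, and lift $c$ to $l\in L(\mathcal O)$. Since $t$ divides $\psi$, we have $h(1,t)=\delta_t\big(r\,x_+(Q/t)\big)$ with $r\in H(\mathcal O)$. Thus
$$\Phi=t^nF\big(r\,x_+(Q/t)\,l\big).$$
The subspace $l^{-1}M_+$ equals $M_3$ at $t=0$. Therefore
\begin{equation}\label{conj}
l^{-1}x_+(Q/t)\,l=g\,x_{-\alpha}(e/t)\,g^{-1},\qquad g=\begin{pmatrix}1&0\\ ty&1\end{pmatrix},
\end{equation}
where $e$ and the entries of $y$ lie in $\mathcal O$. Let $\nu$ be the coweight with value $1$ on $\alpha=\alpha_2$, value $-1$ on $\alpha_4$, and value $0$ on the other simple roots. The element (\ref{conj}) is the conjugate by $\nu(t)$ of an element of $H(\mathcal O)$. Every root of $H$ other than $-\alpha$ is nonnegative on $\nu$. So (\ref{conj}) equals $r'x_{-\alpha}(e/t)$ with $r'\in H(\mathcal O)$, and $\Phi=t^nF\big(rlr'x_{-\alpha}(e/t)\big)$. As $F$ has degree at most $2m$ along right translation by $x_{-\alpha}$, the claim follows.

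Since $s$ divides $\psi-Q$, the second expression for $h(s,t)$ gives the same bound at $s=0$. Counting zeros, we find $2d+2(n-2m)\leq 3n+44m$, that is, $2d-n\leq48m$.
\end{proof}

\begin{lem}\label{vanish2}
Let $F\in\Ho(2m\rho)$ have $\delta$-degree $n$ and order at least $d$. Then $F$ has multiplicity at least $2d-n-48m$ along $W$.
\end{lem}
\begin{proof}
For $\gamma\in H\cdot(U\cap L)$ expand $F(\gamma w)=\sum_I\gamma^IF_I(w)$ in the root coordinates of $\gamma$. Each $F_I$ lies in $\Ho(2m\rho)$. Suppose that $\gamma^I$ has degree $j$ in the coordinate of $U_{-\theta}$ and degree $i$ in the other coordinates of $H$. Then $F_I$ has $\delta$-degree $n-i-2j$. As $U\cap L$ fixes $o$, it has order at least $d-i-j$. By Lemma \ref{vanish1}, $F_I$ vanishes on $W$ whenever $|I|<2d-n-48m$. For general $w\in W$ the map $\gamma\mapsto\gamma w$ is an open immersion into $X$, by Lemma \ref{trans}(2). The assertion follows.
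\end{proof}

So far only one factor of $X\times X$ has played a role. The next result uses both.

\begin{prop}\label{both}
Let $\sigma\in\Ho(2m\rho)\otimes\Ho(2m\rho)$ have multiplicity at least $d$ along the diagonal. Then the component of $\delta$-degree $n$ of $w\mapsto\sigma(1,w)$ has multiplicity at least $2d-n-48m$ along both $W$ and $W^{-1}$.
\end{prop}
\begin{proof}
We may assume that $\sigma$ has $\delta$-degree $n$ for the diagonal action on $U^-\times U^-$. The statement about $W$ is then Lemma \ref{vanish2}. Next expand
$$\sigma(uw,u)=\sum_Iu^IF_I(w)$$
in the root coordinates of $u\in U^-$. Each $F_I$ lies in $\Ho(2m\rho)$, has order at least $d$, and is homogeneous of $\delta$-degree at most $n$. So it has multiplicity at least $2d-n-48m$ along $W$. Substituting $u=w^{-1}$, we see that the same holds for $w\mapsto\sigma(1,w^{-1})$.
\end{proof}

\section{The cases $E_6$, $E_7$ and $E_8$}

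\subsection{Weights}\label{weights}
We keep the notation of Lemma \ref{trans}. Let $\mathcal O$ be the local ring of $\widetilde U$ along $Z$, which is regular of dimension three. Let $t\in\mathcal O$ be an equation of $E$, and let $I\neq I'$ be the ideals of the strict transforms of $W$ and $W^{-1}$. Both $\mathcal O/I$ and $\mathcal O/I'$ are discrete valuation rings with uniformizer $t$. The image of $I$ in $\mathcal O/I'$ is generated by $t^\kappa$ for some $\kappa\geq1$. We can therefore choose generators such that
$$I=(y_1,y_2),\qquad I'=(y_1,\,y_2-\epsilon t^\kappa),$$
with $\epsilon$ a unit. The ideal $I\cap I'=\big(y_1,\,y_2(y_2-\epsilon t^\kappa)\big)$ is a complete intersection, so its powers are unmixed. A function with multiplicity at least $j$ along both strict transforms thus lies in $(I\cap I')^j$.

Give $t,y_2,y_1$ the weights $1,\kappa,2\kappa$. Complete them to local coordinates at a general point of $Z$ by coordinates of weight $0$. A function on $U^-$ of order at least $d$, with multiplicity at least $j$ along $W$ and $W^{-1}$, then contains only monomials of weight at least $d+2\kappa j$.

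\subsection{Failure of the conjecture}

\begin{thm}\label{thmE}
Let $G$ have type $E_6$, $E_7$ or $E_8$, and let $p\geq0$. No global section of $\omega_{X\times X}^{-m}$ with multiplicity at least $mN$ along the diagonal is admissible. In particular, the LMP-conjecture is false for $G/B$ in every positive characteristic.
\end{thm}
\begin{proof}
Suppose that $\sigma$ is an admissible section of this kind. Let $G_0\subset G$ be the subgroup of type $E_6$ belonging to $\alpha_1,\dots,\alpha_6$, and write $U^-=V\rtimes U_0^-$ with $U_0^-=U^-\cap G_0$. The group $V$ has root coordinates $v_1,\dots,v_r$, where $r=N-36$. We apply Section \ref{secW} to $G_0$. For $(u,v,w)\in U^-\times V\times U_0^-$ expand
$$\sigma(u,uvw)=\sum_{I,n}v^IF_{I,n}(u,w),$$
where $F_{I,n}$ has $\delta$-degree $n$ in $w$.

Fix $u$ and $I$, and put $d=mN-|I|$. The coefficient of $v^I$ in $\sigma(uw_1,uvw_2)$, as a function of $w_1,w_2\in U_0^-$, lies in the space $\Ho(2m\rho)\otimes\Ho(2m\rho)$ for $G_0$. It has multiplicity at least $d$ along the diagonal. By Proposition \ref{both}, $F_{I,n}(u,\cdot)$ has order at least $d$ and multiplicity at least $2d-n-48m$ along $W$ and $W^{-1}$.

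Multiply $\sigma$ by $(d\tau/\tau)^{-m}$, substitute $\delta_\tau w$ for $w$, and blow up the origin of $U_0^-$. This gives an admissible section on $U^-\times V\times\widetilde U\times\mathbb A^1$. The form $dw$ vanishes to order $35$ along $E$. Using (\ref{22}), we find that the local coefficient of the new section is a unit times
$$g=\tau^{-21m}\,t^{-35m}\sum_{I,n}v^I\tau^nF_{I,n}(u,w).$$
On $\widetilde U$ use the weights of Section \ref{weights}. Give $\tau$ the weight $2\kappa$, each $v_i$ the weight $1+4\kappa$, and the coordinates of $u$ the weight $0$. The monomials of $v^I\tau^nF_{I,n}$ have weight at least
$$(1+4\kappa)|I|+2\kappa n+d+2\kappa(2d-n-48m)=m\big((1+4\kappa)N-96\kappa\big).$$
So all monomials of $g$ have weight at least $m\big((1+4\kappa)r+1+6\kappa\big)$. But the sum of all the weights is $(1+4\kappa)r+1+5\kappa$. This contradicts Lemma \ref{bound}.
\end{proof}

\section{The case $G_2$}

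\subsection{A criterion}
The following argument is that of \cite{Th}. The only change is that the two copies of the Steinberg module ${\rm St}=\Ho((p-1)\rho)$ come from a square root of $\sigma_F^{p-1}$.

\begin{prop}\label{crit}
Let $p$ be odd. Let $F\in k[U^-]$ be a $T$-eigenvector of type $2\rho$ and order $N$, with ${\rm ev}(F^{p-1})\neq0$. Then the LMP-conjecture holds for $G/B$.
\end{prop}
\begin{proof}
As ${\rm ev}(F^{p-1})\neq0$, the function $F$ has the same weight as the product of all root coordinates. So $\sigma_F^{(p-1)/2}$ is $U^-$-invariant of weight $-(p-1)\rho$, and it generates a copy of the simple Weyl module ${\rm St}$. Multiplication gives a $G$-map
$$\eta:{\rm St}\otimes{\rm St}\to\Ho\big(2(p-1)\rho\big)\otimes\Ho\big(2(p-1)\rho\big).$$
Every section in its image has multiplicity at least $(p-1)N$ along the diagonal. The map $(1\otimes{\rm ev})\circ\eta$ is nonzero, because $(1\otimes{\rm ev})(\sigma_F^{p-1})$ takes the value ${\rm ev}(F^{p-1})$ at $1$. By Frobenius reciprocity it is a multiple of the product map ${\rm St}\otimes{\rm St}\to\Ho(2(p-1)\rho)$, which is onto \cite[Thm.~3.1.2]{BK}. Hence ${\rm ev}\otimes{\rm ev}$ does not vanish on the image of $\eta$.
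\end{proof}

\subsection{Four functions}\label{G2}
Let $G$ have type $G_2$, with $p\neq2$, so that $\alpha=\alpha_2$. Write $u=h\,x_{-\alpha_1}(a)$ with $h\in H$. Choose weight coordinates $x_0,\dots,x_3$ on $H/U_{-\theta}$ in which the conjugate of $x_{-\alpha_2}(c)$ by $x_{-\alpha_1}(a)$ is $c\,(1,a,a^2,a^3)$. Define $z$ by
$$h\,\delta_{-1}(h)=x_{-\theta}(z).$$
Since $p\neq2$, the functions $a,x_0,\dots,x_3,z$ are coordinates on $U^-$.

The function $a$ has type $\omega_1$. The functions $z$ and $x_0x_2-x_1^2$ on $H$ are invariant under conjugation by $U_{-\alpha_1}$. Each has degree at most one under left or right multiplication by $x_{-\alpha_2}(c)$; for $z$ this holds because the commutator of $H$ is bilinear. So both have type $\omega_2$.

Finally, $G/P_1$ is a smooth quadric in $\mathbb P^6$. Its polar form equals $\sigma_q$ for a function $q$ of type $\omega_1$ and order two. The leading form of $q$ is a nondegenerate quadratic form on the tangent space of the quadric. By weights it is therefore $c_1az+c_2x_1x_3+c_3x_2^2$, with all $c_i\neq0$. The product
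\begin{equation}\label{FG2}
F=a\,z\,(x_0x_2-x_1^2)\,q
\end{equation}
has type $2\rho$ and order $6$. In its leading form take the highest term in $x_0$ and then in $x_3$. The result is $c_2\,azx_0x_1x_2x_3$.

\begin{thm}\label{thmG}
The LMP-conjecture holds in type $G_2$ in every odd characteristic.
\end{thm}
\begin{proof}
The function $F^{p-1}$ contains $(azx_0x_1x_2x_3)^{p-1}$ with coefficient $c_2^{p-1}$. Apply Proposition \ref{crit}.
\end{proof}

\section{The case $F_4$}\label{secF}

From now on $p=0$. For any $G$, consider the sections $\sigma\in\Ho(\lambda)\otimes\Ho(\lambda)$ with multiplicity at least $d$ along the diagonal. Let $\mathcal A(\lambda,d)$ be the space of degree $d$ parts of the functions $\sigma(1,\cdot)$. It is a $B$-stable space of forms on $\mathfrak g/\mathfrak b$, and
$$\mathcal A(\lambda,d)\,\mathcal A(\lambda',d')\subset\mathcal A(\lambda+\lambda',d+d').$$
It contains the leading form of every function of type $\lambda$ and order $d$. In this section $G$ has type $F_4$, and we show that $\mathcal A(2\rho,24)$ contains an lc form.

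\subsection{Coordinates}
For a $3\times3$ matrix $S$, let $S^\#$ be its adjugate, and put
$$\sk(S)=(S_{23}-S_{32},\,S_{31}-S_{13},\,S_{12}-S_{21}).$$
Then $\sk(gSg^T)=(g^\#)^T\sk(S)$. Define $S\diamond S'$ by $(S+S')^\#=S^\#+S\diamond S'+S'^\#$. The symbol $\times$ denotes the cross product of vectors.

Here $\alpha=\alpha_1$ and $L={\rm Sp}_6$. We use the standard model of the $14$-dimensional module $H/U_{-\theta}$ by quadruples $(x_0,A,C,x_3)$, where $A$ and $C$ are symmetric $3\times3$ matrices. The elements of $U^-\cap L$ are products $n_yg$. Here $y$ is a symmetric matrix, and $g$ lies in the lower unitriangular group $U_3$ of the subgroup ${\rm SL}_3$ belonging to $\alpha_3,\alpha_4$. The element $n_y$ fixes $x_0$ and acts by
$$A\mapsto A+x_0y,\qquad C\mapsto C+A\diamond y+x_0y^\#.$$
An element $g\in{\rm SL}_3$ acts by $C\mapsto gCg^T$, $A\mapsto g^{-T}Ag^{-1}$ and $y\mapsto g^{-T}yg^{-1}$. We write the elements of $U^-$ as
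$$x_{-\theta}(z)\;x_{\alpha_1-\theta}(x_3)\;\exp(x_0,A,C,0)\;n_y\,g .$$
Put $f=(1,0,0)^T$, $\ell=(0,0,1)^T$, $f'=gf$ and $\ell'=g^{-T}\ell$. The group $U_{-\alpha_2}$ consists of the elements $n_{c\ell\ell^T}$. The group $U_{-\alpha_3}$ moves $\ell$ and fixes $f$, while $U_{-\alpha_4}$ moves $f$ and fixes $\ell$.

\subsection{Four covariants}
Define
\begin{align*}
\fm&=x_0C-A^\#, & \fs&=Cy(\ell\times\ell')+(Ay^\#\ell')\times\ell,\\
\fr&=\sk(y^\#AC), & \ft&=yf'\times Af+C(f\times f').
\end{align*}
Their entries have orders $2$ (for $\fm$ and $\ft$), $3$ (for $\fs$) and $4$ (for $\fr$).

\begin{lem}\label{types}
The entries $\fm_{11}$, $\fr_3$, $\fs_1$, $\ft_1$ have types $\omega_1,\omega_2,\omega_3,\omega_4$, respectively.
\end{lem}
\begin{proof}
We begin with right translations. The root $\alpha_1$ adds $c\,(1,y,y^\#)$ to $(x_0,A,C)$. This changes $\fm$ linearly in $c$ and fixes $\fr,\fs,\ft$. The root $\alpha_2$ adds $c\ell'\ell'^T$ to $y$. This changes $y^\#$ linearly and fixes $y(\ell\times\ell')$, $y^\#\ell'$ and $yf'$. The roots $\alpha_3$ and $\alpha_4$ change only $\ell'$ and $f'$, respectively, and do so linearly.

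Now consider left translations. The root $\alpha_1$ adds $c$ to $x_0$ and fixes $A,C,y,g$. By covariance, translation by $g_0\in U_3$ has the same effect on the four chosen entries as replacing $(f,\ell)$ by $(g_0^{-1}f,g_0^T\ell)$. This settles $\alpha_3$ and $\alpha_4$.

The root $\alpha_2$ fixes $\fm$. For the other three covariants we may assume $x_0=0$, by their right invariance under $U_{-\alpha_1}$. Let $K$ be the matrix of $\eta\mapsto\ell\times\eta$. The translation fixes $A$ and acts by
$$y\mapsto y+c\ell\ell^T,\qquad y^\#\mapsto y^\#-cKyK,\qquad C\mapsto C-cKAK.$$
The two terms of $\fs$ change by $\mp cKAKyK\ell'$, and those of $\ft$ by $\pm c(\ell\cdot f')KAf$. So $\fs$ and $\ft$ are fixed. The coefficient of $c^2$ in $\fr$ is $\sk(KyKAKAK)$. It vanishes because $KAKAK$ is a multiple of $K$ and $KyK$ is symmetric.
\end{proof}

Put $\zeta=(\zeta_1,\zeta_2,\zeta_3)=(g_{21},g_{31},g_{32})$ and $r=\sk(ACy)$. The leading forms of the four covariants are $\fm$, $\fr=yr$ and
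$$\bar\ft=yf\times Af+C(0,-\zeta_2,\zeta_1)^T,\qquad \bar\fs=Cy(\zeta_3,-\zeta_2,0)^T+(Ay^\#\ell)\times\ell .$$
We also put
$$\fr'=Ar,\qquad \bar\fs'=CA(\zeta_3,-\zeta_2,0)^T-(yA^\#\ell)\times\ell .$$
The matrix $A(y\diamond A)+yA^\#$ is scalar. Hence the substitution $y\mapsto y+cA$ acts by
\begin{equation}\label{shift}
\fr\mapsto\fr+c\fr',\qquad\bar\fs\mapsto\bar\fs+c\bar\fs',
\end{equation}
and it fixes $\fm$, $\bar\ft$, $\fr'$ and $\bar\fs'$.

\begin{lem}\label{raise}
After a rescaling of $z$ and $x_3$, the functions $e_\theta\fr_3$ and $e_\theta\fs_1$ have types $\omega_2$ and $\omega_3$, orders $5$ and $4$, and leading forms
$$z\fr_3-x_3\fr_3'+\cdots\qquad\text{and}\qquad z\bar\fs_1-x_3\bar\fs_1'+\cdots,$$
where the omitted terms involve neither $z$ nor $x_3$.
\end{lem}
\begin{proof}
Let $\Phi\in\Ho(\lambda)$ be $\fr_3$ or $\fs_1$. It is killed by $f_{\alpha_1}$ and $f_{\theta-\alpha_1}$. Its weight takes the value $-1$ on both $\alpha_1^\vee$ and $\theta^\vee$. Indeed, the entries of $y,A,C$ have weights $-1,1,0$ on $\alpha_1^\vee$ and $0,1,1$ on $\theta^\vee$, while $\langle\omega_2,\theta^\vee\rangle=3$ and $\langle\omega_3,\theta^\vee\rangle=2$. So under the algebra $\mathfrak{sl}_3$ with simple roots $\alpha_1$ and $\theta-\alpha_1$, the vector $\Phi$ generates the three-dimensional module with basis $\Phi$, $e_{\alpha_1}\Phi$, $e_\theta\Phi$.

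In particular $f_{\alpha_1}e_\theta\Phi=0$. The other $f_{\alpha_i}$ commute with $e_\theta$, so $e_\theta\Phi$ has type $\lambda$. As $e_\theta$ acts trivially on $\mathfrak g/\mathfrak b$, it raises the order. The operators $f_\theta$ and $f_{\theta-\alpha_1}$ are multiples of $\partial/\partial z$ and $\partial/\partial x_3$. Therefore
$$e_\theta\Phi=\epsilon_1z\,\Phi+\epsilon_2x_3\,e_{\alpha_1}\Phi+\cdots,$$
with nonzero constants $\epsilon_i$ which are the same for both choices of $\Phi$. On $\mathfrak g/\mathfrak b$ the element $e_{\alpha_1}$ maps the $A$-space isomorphically and ${\rm SL}_3$-equivariantly to the $y$-space. It maps the $z$-line to the $x_3$-line and kills the other root spaces. On the leading form of $\Phi$ it therefore acts as a fixed nonzero multiple of the derivative of (\ref{shift}).
\end{proof}

Let $B_3\subset{\rm SL}_3$ be the upper triangular group. It commutes with $e_\theta$. Under $B_3$, each entry in Lemma \ref{types} generates the span of all entries of its covariant. By a \emph{choice} we mean linear combinations $\fm^{(1)},\fm^{(2)}$ of the entries of $\fm$, and likewise $\bar\ft^{(1)},\bar\ft^{(2)}$, $\fr^{(1)},\fr^{(2)}$ and $\bar\fs^{(1)}$. For each choice, $\mathcal A(2\rho,24)$ contains a form whose part of top degree in $(z,x_3)$ is
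$$\Theta=\fm^{(1)}\fm^{(2)}\cdot\bar\ft^{(1)}\bar\ft^{(2)}\cdot\bar\fs^{(1)}\big(z\bar\fs^{(1)}-x_3\bar\fs'^{(1)}\big)\cdot\fr^{(1)}\big(z\fr^{(2)}-x_3\fr'^{(2)}\big).$$

\subsection{Three determinants}
To a choice we attach the following polynomials in $(y,A,C)$:
\begin{itemize}
\item $Q$, the determinant of $\fm^{(1)},\fm^{(2)}$ as affine-linear forms in $x_0$;
\item $D$, the determinant of $\bar\ft^{(1)},\bar\ft^{(2)},\bar\fs^{(1)},\bar\fs'^{(1)}$ as affine-linear forms in $\zeta$;
\item $R=\fr^{(1)}\fr'^{(2)}-\fr^{(2)}\fr'^{(1)}$.
\end{itemize}
They are homogeneous in each of $y,A,C$, and by (\ref{shift}) they are invariant under $y\mapsto y+cA$. So they define divisors on the $14$-dimensional projective variety
$$Y=\big\{\big(\langle A\rangle\subset\langle A,y\rangle,\ \langle C\rangle\big)\big\}={\rm Fl}(1,2;6)\times\mathbb P^5 .$$

\begin{lem}\label{loclc}
For every point of $Y$ there is a choice for which $QDR$ is nonzero and lc at that point.
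\end{lem}
\begin{proof}
The set of such points is open and $B_3$-stable. So it suffices to treat the only $B_3$-fixed point of $Y$, which is the origin of the chart
$$A_{33}=1,\qquad y_{23}=1,\quad y_{33}=0,\qquad C_{11}=1 .$$
Choose $\fm_{11},\fm_{12}$, $\bar\ft_1,\bar\ft_2$, $\fr_2,\fr_3$ and $\bar\fs_1$. Up to sign,
\begin{gather*}
Q=C_{11}A^\#_{12}-C_{12}A^\#_{11},\qquad R=(yr\times Ar)_1,\\
D=(C^\#f)_3\big((b\cdot f)s'-(b'\cdot f)s\big)+(C\ell\times t)_3\det(b,b',\ell).
\end{gather*}
Here $b$ and $b'$ are the first columns of $yC$ and $AC$, and
$$t=yf\times Af,\qquad s=\big((Ay^\#\ell)\times\ell\big)_1,\qquad s'=-\big((yA^\#\ell)\times\ell\big)_1 .$$
The chart is the product of $U_3$ and the slice
$$A=\begin{pmatrix}a_1&a_0&0\\a_0&a_2&0\\0&0&1\end{pmatrix},\quad
y=\begin{pmatrix}y_{11}&y_{12}&y_{13}\\y_{12}&y_{22}&1\\y_{13}&1&0\end{pmatrix},\quad
C=\begin{pmatrix}1&0&c_{13}\\0&c_{22}&c_{23}\\c_{13}&c_{23}&c_{33}\end{pmatrix}.$$
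The polynomials $Q$ and $R$ are $U_3$-invariant. In $D$ the action of $U_3$ amounts to replacing $f$ and $\ell$ by
$$f=(1,\xi_1,\xi_2)^T,\qquad\ell=(-\xi_2-\xi_1\xi_3,\ \xi_3,\ 1)^T,$$
where the $\xi_i$ are coordinates on $U_3$. We now take successively the lowest term in $a_0$; the highest terms in $c_{33},c_{23},c_{22}$; the lowest terms in $a_2,y_{12},y_{13},y_{22},y_{11}$; and the highest term in $a_1$.

First, $Q=-a_0$, and we set $a_0=0$ in $R$ and $D$. Then
$$R=(y_{12}r_1+y_{22}r_2+r_3)\,r_3-a_2(y_{13}r_1+r_2)\,r_2 .$$
The coefficients of $c_{33}$, $c_{23}$ and $c_{22}$ in $r$ are
$$(-1,\ y_{13},\ 0),\qquad(-y_{22},\ y_{12},\ -a_2y_{13}),\qquad a_2(1,\ 0,\ -y_{12}).$$
So $R$ is linear in $c_{33}$, with coefficient $(y_{13}y_{22}-y_{12})r_3-a_2y_{13}(y_{13}r_1+r_2)$. In this expression $c_{23}$ cancels, and $c_{22}$ has coefficient $a_2y_{12}(y_{12}-y_{13}y_{22})-a_2^2y_{13}^2$. Thus $R$ degenerates to $-c_{33}c_{22}a_2y_{12}y_{13}y_{22}$.

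The polynomial $D$ does not involve $c_{33}$. It is linear in $c_{23}$, with coefficient
$$D'=-\xi_1\big((b\cdot f)s'-(b'\cdot f)s\big)-t_1\det(b,b',\ell),$$
which does not involve $c_{22}$. When $a_2,y_{12},y_{13},y_{22},y_{11}$ vanish, we have
$$b=(0,c_{13},0)^T,\quad b'=(a_1,0,c_{13})^T,\quad s=0,\quad s'=a_1\xi_3^2,\quad t_1=\xi_2^2 .$$
This gives $D'=a_1c_{13}(\xi_2^2-\xi_1^2\xi_3^2)+c_{13}^2\xi_2^2(\xi_2+\xi_1\xi_3)$. Altogether $QDR$ degenerates to
$$\pm\,a_0a_1a_2\,y_{12}y_{13}y_{22}\,c_{13}c_{22}c_{23}c_{33}\,(\xi_2-\xi_1\xi_3)(\xi_2+\xi_1\xi_3).$$
Use $\xi_2-\xi_1\xi_3$ as a coordinate in place of $\xi_2$, and take the lowest term in it. What remains is a squarefree monomial, so Section \ref{facts}(a) applies.
\end{proof}

\begin{prop}\label{F4}
The space $\mathcal A(2\rho,24)$ contains a form which is lc at the origin.
\end{prop}
\begin{proof}
By Section \ref{facts} it suffices to show that the ideal generated by all the forms $\Theta$ is lc. So fix a divisorial valuation $\nu$ over $\mathfrak g/\mathfrak b$. We need a choice for which the top form ${\rm vol}/\Theta$ has at most a simple pole along $\nu$. The valuation has a centre on $Y$. By Lemma \ref{loclc} we may make a choice for which $QDR$ is lc at a point of that centre.

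If $l_0,\dots,l_n$ are affine-linear forms in $w_1,\dots,w_n$ with determinant $\Delta$, then
\begin{equation}\label{dlog}
\frac{dw_1\cdots dw_n}{l_0\cdots l_n}=\pm\frac1\Delta\,d\log\frac{l_1}{l_0}\wedge\dots\wedge d\log\frac{l_n}{l_0}.
\end{equation}
Apply this to $x_0$ and to $\zeta$. The determinants are $Q$ and $\pm x_3D$. Next,
$$\frac{dz\,dx_3}{x_3(z\fr^{(2)}-x_3\fr'^{(2)})}=\frac{1}{\fr^{(2)}}\,d\log(z\fr^{(2)}-x_3\fr'^{(2)})\wedge d\log x_3$$
for fixed $(y,A,C)$. So ${\rm vol}/\Theta$ is, up to sign, the wedge product of six forms $d\log$ with
$$\frac{dy\,dA\,dC}{QD\,\fr^{(1)}\fr^{(2)}}.$$
The denominator has degree $6$ in each of $y$, $A$ and $C$. Write $A=\tau_1A_0$, $y=\tau_2(y_0+cA_0)$ and $C=\tau_3C_0$, with $(A_0,y_0,C_0)$ in a standard affine chart of $Y$ around the chosen point. The $\tau_i$ contribute the forms $d\log\tau_i$. By (\ref{shift}) we may apply (\ref{dlog}) to $c$, with determinant $\pm R$.

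Thus ${\rm vol}/\Theta$ is, up to sign, the wedge product of ten forms $d\log$ with the pull-back of ${\rm vol}_Y/(QDR)$. The latter has logarithmic poles on a log resolution of a neighbourhood of the chosen point. Pull-backs and wedge products of logarithmic forms are logarithmic. So the pole along $\nu$ is at most simple.
\end{proof}

\section{The conjecture in characteristic zero}

\subsection{Reduction to one factor}
Let $G$ again be arbitrary, and let $\Sigma$ be the space of sections of $\omega_{X\times X}^{-1}$ with multiplicity at least $N$ along the diagonal.

\begin{lem}\label{one}
If $\sigma(1,\cdot)$ is lc at $o$ for some $\sigma\in\Sigma$, then the general member of $\Sigma$ is lc on $X\times X$.
\end{lem}
\begin{proof}
The base ideal of $\Sigma$ is $G$-stable, so its restriction $\mathfrak a$ to $\{o\}\times X$ is $B$-stable. The locus where $\mathfrak a$ is not lc is closed and $B$-stable. It misses the only $B$-fixed point $o$, so it is empty. Locally over the first factor, the base ideal is the pull-back of $\mathfrak a$ to a product. Hence it is lc, and Section \ref{facts}(b) applies.
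\end{proof}

\subsection{The classical groups}\label{classical}
In types $A$ and $C$, Thomsen \cite{Th} constructs products of minors which are defined over $\mathbb Z$ and lie in $\Sigma$. He shows that their restrictions to $\{1\}\times U^-$ are residual normal crossings. Taking lowest terms in one coordinate after another thus leaves the product of all coordinates. So the restrictions are lc at $o$.

A variant of these minors works for ${\rm SO}_r$; compare the splittings of $X$ in \cite{LMP}. Take the antidiagonal quadratic form, so that the entries $u_{il}$ with $l<i$ and $i+l\leq r$ are coordinates on $U^-$. Let $2\leq s\leq r-1$ and $j=\lfloor s/2\rfloor$. Form the matrix consisting of the first $j$ columns of $u$ and the first $j$ columns of $u'$. Let $\sigma_s(u,u')$ be its minor on the rows $1,\dots,j$ and $s-j+1,\dots,s$.

Then $\sigma_s\in\Ho(\lambda)\otimes\Ho(\lambda)$ for $\lambda=\epsilon_1+\dots+\epsilon_j$, and $\sigma_s$ has multiplicity at least $j$ along the diagonal. The weights $\lambda$ add up to $2\rho$ and the numbers $j$ add up to $N$. Hence $\prod_s\sigma_s\in\Sigma$. Once the coordinates with $i+l\leq s$ are set to zero, $\sigma_s(1,\cdot)$ becomes, up to sign, the product of the coordinates with $i+l=s+1$. So $\prod_s\sigma_s(1,\cdot)$ is again a residual normal crossing.

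\subsection{The classification}

\begin{thm}\label{thm0}
Let $G$ be a simple group in characteristic zero, and let $X=G/B$. The following are equivalent.
\begin{enumerate}
\item $G$ is not of type $E_6$, $E_7$ or $E_8$.
\item There is a divisor $D\in|-K_{X\times X}|$ of multiplicity $\dim X$ along the diagonal such that $(X\times X,D)$ is log canonical.
\item There is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}-K_{X\times X}$ with these two properties.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). The hypothesis of Lemma \ref{one} holds by Section \ref{classical} in the classical types, by (\ref{FG2}) in type $G_2$, and by Proposition \ref{F4} in type $F_4$. An lc divisor has multiplicity at most $N$ along the diagonal, so (2) follows. Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thmE}.
\end{proof}

The weak ordinarity conjecture \cite[Conj.~1.1]{MS} concerns a smooth projective variety $Z$ over $\overline{\mathbb Q}$. It predicts that Frobenius acts bijectively on ${\rm H}^{\dim Z}(\mathcal O)$ for a dense set of reductions of $Z$. Takagi \cite[Thm.~2.11]{Ta} proved that it implies that every log canonical pair has a dense set of sharply $F$-pure reductions.

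\begin{cor}\label{cond}
Assume the weak ordinarity conjecture. Then a simple type satisfies the LMP-conjecture for infinitely many primes if and only if it is not $E_6$, $E_7$ or $E_8$.
\end{cor}
\begin{proof}
By Theorem \ref{thmE}, the three types $E$ satisfy it for no prime. In any other type take $D={\rm div}\,\sigma$ as in Theorem \ref{thm0}(2). The affine cone over $(X\times X,D)$ for the anticanonical polarization is log canonical \cite[Lem.~3.1]{Ko}. By Takagi's theorem it has reductions which are sharply $F$-pure at the vertex, for infinitely many $p$. For such a reduction, passing to degree zero splits $\mathcal O\to F^e_*\mathcal O((p^e-1)D)$ for some $e\geq1$, where $F$ is the Frobenius morphism of $X\times X$. This map factors through $F_*\mathcal O((p-1)D)$. So $X\times X$ has a Frobenius splitting divisible by $\sigma^{p-1}$, and such a splitting has maximal multiplicity along the diagonal.
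\end{proof}

\end{document}
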